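\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Wg}{\mathrm{Wg}^{O}_n}
\newcommand{\trans}[1]{{}^{t}#1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\bfseries Moments of circular orthogonal ensembles\\
by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Matsumoto's formula, which expresses the moments
of an $N\times N$ matrix from the circular orthogonal ensemble (COE) through
the orthogonal Weingarten function at $N+1$. Integration by parts yields a
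linear equation for the moments, and Young's idempotents solve it. The proof
covers all dimensions and degrees at once. It needs no Weingarten calculus
for compact groups, no Schur--Weyl duality, and no zonal polynomials.
\end{abstract}

\section{Introduction and main result}

A basic question about a random matrix is how to average a product of its
entries. We consider it for an $N\times N$ COE matrix $V=(v_{ij})$. This is
a random symmetric unitary matrix such that $\trans{U_0}VU_0$ has the same
law as $V$ for every fixed $U_0\in U(N)$. Write $[N]=\{1,\dots,N\}$. For
$\bm{i},\bm{j}\in[N]^{2n}$, the average in question is
$$
M_N(\bm{i},\bm{j})=\bE\big[v_{i_1i_2}v_{i_3i_4}\cdots v_{i_{2n-1}i_{2n}}\,
\overline{v_{j_1j_2}v_{j_3j_4}\cdots v_{j_{2n-1}j_{2n}}}\big].
$$
The earlier work closest to ours is the following.
\begin{itemize}
\item A recursion: Brouwer and Beenakker \cite[\S IV]{BB} stated, without
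proof, an expansion of $M_N(\bm{i},\bm{j})$ over permutations and a
recursion for its coefficients.
\item Reduction to the unitary group: Matsumoto \cite{M12} (see also
\cite{M13}) proved the closed formula in Theorem \ref{thm:main} below. He
writes $V=\trans{U}U$ and applies the Weingarten formula for $U(N)$
\cite{CS}, which rests on Schur--Weyl duality. He then evaluates the
resulting sum by means of coset-types and an identity for zonal polynomials.
\item Orthogonality relations: Collins and Matsumoto \cite[\S 5]{CM17}
explained the link between the COE and $O(N+1)$ by comparing their
recursions. Their method takes the existence of a Weingarten expansion as
input, and it assumes that the dimension is large compared with $n$. To reach
Theorem \ref{thm:main} from it, one also needs the character formula of
\cite{CM09} and an argument for small $N$.
\end{itemize}

We shall derive the closed formula directly from the definition of the COE.
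For $\sigma\in S_{2n}$, put
$\bm{i}^\sigma=(i_{\sigma(1)},\dots,i_{\sigma(2n)})$.

\begin{thm}[Matsumoto \cite{M12}]\label{thm:main}
Let $N,n\ge1$ and $\bm{i},\bm{j}\in[N]^{2n}$. With the orthogonal Weingarten
function $\Wg$ of \eqref{eq:Wg}, put
$$
\cM(\bm{i},\bm{j};z)=\sum_{\substack{\sigma\in S_{2n}\\ \bm{j}=\bm{i}^\sigma}}
\Wg(\sigma;z).
$$
This rational function of $z$ has no pole at $z=N+1$, and
$$
M_N(\bm{i},\bm{j})=\cM(\bm{i},\bm{j};N+1).
$$
\end{thm}

When $n>N+1$, single terms of the sum can have poles at $z=N+1$. Their
cancellation is part of what we prove.

The proof turns on one identity. Let $\cF$ be the space of functions
$[N]^{2n}\to\bC$. It is a left $\bC[S_{2n}]$-module under
$(\sigma F)(\bm{i})=F(\bm{i}^\sigma)$. Let $\delta_{\bm{j}}\in\cF$ be the
indicator function of $\bm{j}$. We show that
\begin{equation}\label{eq:key}
(N+1+J_1)(N+1+J_3)\cdots(N+1+J_{2n-1})\,M_N(\,\cdot\,,\bm{j})
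=h\,\delta_{\bm{j}},
\end{equation}
where $J_k=\sum_{p<k}(p\ k)$ and $h$ is the sum of the elements of the
hyperoctahedral group. Each factor comes from one integration by parts, and
$N+1$ is the coefficient in the one-line computation \eqref{eq:div}.

\begin{example}
Let $N\ge2$, $n=2$, and $\bm{j}=(1,1,2,2)$. Put $x=\bE[|v_{11}v_{22}|^2]$ and
$y=\bE[v_{12}^2\overline{v_{11}v_{22}}]$. At $\bm{i}=(1,1,2,2)$ and at
$\bm{i}=(1,2,1,2)$, equation \eqref{eq:key} gives
$$
(N+1)\big((N+1)x+2y\big)=4,\qquad x+(N+2)y=0.
$$
Thus $x=\frac{4(N+2)}{N(N+1)(N+3)}$ and $y=\frac{-4}{N(N+1)(N+3)}$, in
agreement with \cite[\S 6]{M12}.
\end{example}

Section \ref{sec:Wg} contains the definitions and one lemma on symmetric
groups. Section \ref{sec:proof} proves \eqref{eq:key} and deduces Theorem
\ref{thm:main}. Section \ref{sec:single}, which is not needed for that
theorem, obtains the moments of a single entry from the same integration by
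parts.

\begin{remark}
The tools are not new. Differentiating the invariance of a measure is the
standard Schwinger--Dyson method. Our recursion \eqref{eq:step} is the
counterpart, for the moments themselves, of the recursion for coefficients in
\cite{BB,CM17}. Odd Jucys--Murphy elements were brought into orthogonal
Weingarten calculus by Zinn-Justin \cite{ZJ} and Matsumoto \cite{M11}. In
particular, Lemma \ref{lem:JM} and the idea of its proof come from
\cite[\S 3]{ZJ}, where the step about dominoes is credited to \cite{BG}; we
give the proof in full. For the classical groups, Dahlqvist \cite{D} avoided
invariant theory by using Brownian motion. The contribution of this note is
the direct derivation of \eqref{eq:key}, which presupposes no expansion over
permutations and holds for every $N$.
\end{remark}

\section{Orthogonal Weingarten functions}\label{sec:Wg}

\subsection{Hyperoctahedral groups and the definition}

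The hyperoctahedral group $H_n\subset S_{2n}$ consists of the $2^nn!$
permutations that permute the pairs $\{1,2\},\dots,\{2n-1,2n\}$ among
themselves. For a partition $\mu\vdash 2n$, let $\ell(\mu)$ be its number of
rows, $\chi^\mu$ the corresponding irreducible character, and $f^\mu$ its
degree. In $\bC[S_{2n}]$, put
$$
h=\sum_{\zeta\in H_n}\zeta,\qquad
P_\mu=\frac{f^\mu}{(2n)!}\sum_{\sigma\in S_{2n}}\chi^\mu(\sigma)\,\sigma.
$$
The $P_\mu$ are the projections onto the isotypic components, and
$\sum_\mu P_\mu=1$.

For $\lambda\vdash n$, write $2\lambda=(2\lambda_1,2\lambda_2,\dots)$ and
$$
\omega^\lambda(\sigma)=\frac1{2^nn!}\sum_{\zeta\in H_n}\chi^{2\lambda}(\sigma\zeta),
\qquad
C'_\lambda(z)=\prod_{(i,j)\in\lambda}(z+2j-i-1).
$$
Here $(i,j)$ is the box in row $i$ and column $j$. As in \cite{CM09,M12}, the
\emph{orthogonal Weingarten function} is
\begin{equation}\label{eq:Wg}
\Wg(\sigma;z)=\frac{2^nn!}{(2n)!}\sum_{\lambda\vdash n}
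\frac{f^{2\lambda}}{C'_\lambda(z)}\,\omega^\lambda(\sigma).
\end{equation}
Comparing coefficients of $\sigma$, we can restate this definition as
\begin{equation}\label{eq:Wg2}
\sum_{\sigma\in S_{2n}}\Wg(\sigma;z)\,\sigma
=\sum_{\lambda\vdash n}\frac{P_{2\lambda}\,h}{C'_\lambda(z)}.
\end{equation}

\subsection{Jucys--Murphy elements}

The Jucys--Murphy elements are $J_1=0$ and $J_k=(1\ k)+\dots+(k-1\ k)$ for
$2\le k\le 2n$. If the entry $k$ of a standard Young tableau $T$ lies in the
box $(i,j)$, put $c_T(k)=j-i$. The only results we quote are two textbook
facts about symmetric groups.
\begin{enumerate}
\item[(A)] (Young's idempotents; \cite{Ju,Mu}, see also \cite[\S 1.3]{ZJ}.)
One can write $P_\mu=\sum_T e_T$, summed over the standard tableaux of shape
$\mu$, with $e_T\in\bC[S_{2n}]$ satisfying $e_TJ_k=c_T(k)\,e_T$ for all $k$.
\item[(B)] (Specht modules; \cite[\S 4]{Ja}.) The irreducible module with
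character $\chi^\mu$ contains a nonzero vector that is alternating under the
permutations of $\ell(\mu)$ of the letters. Any polytabloid is such a vector,
for the letters in its first column.
\end{enumerate}
Put $G(z)=(z+J_1)(z+J_3)\cdots(z+J_{2n-1})$.

\begin{lem}\label{lem:JM}
Let $x$ be an $H_n$-fixed vector in a $\bC[S_{2n}]$-module. Then
$$
x=\sum_{\lambda\vdash n}P_{2\lambda}\,x
\qquad\text{and}\qquad
P_{2\lambda}\,G(z)\,x=C'_\lambda(z)\,P_{2\lambda}\,x\quad(\lambda\vdash n).
$$
\end{lem}

\begin{proof}
Let $1\le k\le n$. For $p\le 2k-2$, let $p'$ be the other member of the pair
containing $p$. Then $(p\ \,2k)(p'\ \,2k-1)\in H_n$, so
$(p\ \,2k)x=(p'\ \,2k-1)x$. Summing over $p$ and adding $(2k-1\ \,2k)x=x$
gives
$$
J_{2k}\,x=(J_{2k-1}+1)\,x.
$$

Suppose that $e_Tx\ne0$. By (A), $c_T(2k)=c_T(2k-1)+1$ for every $k$. So if
$2k-1$ lies in the box $(i,j)$, then $2k$ lies in $(i+d,j+1+d)$ for some
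integer $d$. If $d<0$, that box would have an entry smaller than $2k-1$. If
$d>0$, the entry of $(i,j+1)$ would lie strictly between $2k-1$ and $2k$.
Hence $d=0$, and $T$ is tiled by horizontal dominoes with entries $2k-1,2k$.

Therefore $T$ has shape $2\lambda$ for some $\lambda\vdash n$, and its odd
entries fill the boxes $(i,2j-1)$ with $(i,j)\in\lambda$. By (A) again,
$e_TG(z)x=C'_\lambda(z)\,e_Tx$. If instead $e_Tx=0$, then $e_TG(z)x=0$ by
(A). Summing over $T$ gives both claims.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Integration by parts}

Regard $v_{ij}=v_{ji}$ and $\bar v_{ij}=\bar v_{ji}$ as independent
variables. Under $\bE$ they stand for the entries of a COE matrix and their
conjugates. For $a,b\in[N]$, define a derivation $L_{ab}$ of the polynomial
ring $\bC[v]$ and a derivation $\partial_{ab}$ of $\bC[\bar v]$ by
$$
L_{ab}\,v_{ij}=v_{aj}v_{ib}+v_{ia}v_{jb},\qquad
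\partial_{ab}\,\bar v_{ij}=\delta_{ai}\delta_{bj}+\delta_{aj}\delta_{bi}.
$$

\begin{lem}\label{lem:ibp}
For $f\in\bC[v]$ and $g\in\bC[\bar v]$,
$$
\bE\big[\big((N+1)v_{ab}f+L_{ab}f\big)\,g\big]=\bE\big[f\,\partial_{ab}g\big].
$$
\end{lem}

\begin{proof}
Define derivations $D_{cb}$ of $\bC[v,\bar v]$ by
$$
D_{cb}\,v_{ij}=\delta_{ic}v_{bj}+\delta_{jc}v_{ib},\qquad
D_{cb}\,\bar v_{ij}=-\delta_{ib}\bar v_{cj}-\delta_{jb}\bar v_{ic}.
$$
Let $A$ be a skew-Hermitian matrix. For real $s$, the matrix
$V_s=e^{sA}\,V\,\trans{(e^{sA})}$ has the same law as $V$, and its derivative
at $s=0$ is $AV+V\,\trans{A}$. Since $\overline{A_{bc}}=-A_{cb}$, the chain
rule gives, for $\varphi\in\bC[v,\bar v]$,
$$
0=\frac{d}{ds}\Big|_{s=0}\bE\big[\varphi(V_s,\overline{V_s})\big]
=\sum_{c,b}A_{cb}\,\bE[D_{cb}\varphi].
$$
The skew-Hermitian matrices span all matrices over $\bC$. Hence
$\bE[D_{cb}\varphi]=0$ for all $c,b$.

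In particular, $\sum_c\bE[D_{cb}(v_{ac}\,f\,g)]=0$. We expand this by the
Leibniz rule, using
\begin{align}
\sum_c D_{cb}\,v_{ac}&=v_{ba}+Nv_{ab}=(N+1)v_{ab},\label{eq:div}\\
\sum_c v_{ac}\,D_{cb}\,v_{ij}&=v_{ai}v_{bj}+v_{aj}v_{ib}=L_{ab}\,v_{ij},\notag\\
\sum_c v_{ac}\,D_{cb}\,\bar v_{ij}
&=-\delta_{ib}\delta_{aj}-\delta_{jb}\delta_{ai}=-\partial_{ab}\,\bar v_{ij}.\notag
\end{align}
The last line holds on the COE because $V\overline V=I$. The result is
$\bE[(N+1)v_{ab}fg+(L_{ab}f)g-f\,\partial_{ab}g]=0$.
\end{proof}

\subsection{Expression in terms of Jucys--Murphy elements}

Fix $\bm{j}\in[N]^{2n}$ and put $m=M_N(\,\cdot\,,\bm{j})\in\cF$. The next
statement is \eqref{eq:key}.

\begin{prop}\label{prop:key}
$G(N+1)\,m=h\,\delta_{\bm{j}}$.
\end{prop}

\begin{proof}
Put $\bar v_{\bm{j}}=\bar v_{j_1j_2}\cdots\bar v_{j_{2n-1}j_{2n}}$. For
$0\le k\le n$, define $F_k\in\cF$ by
$$
F_k(\bm{i})=\bE\big[v_{i_1i_2}\cdots v_{i_{2k-1}i_{2k}}\cdot
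\partial_{i_{2k+1}i_{2k+2}}\cdots\partial_{i_{2n-1}i_{2n}}\bar v_{\bm{j}}\big].
$$
Thus $F_n=m$. For $k\ge1$, apply Lemma \ref{lem:ibp} with
$(a,b)=(i_{2k-1},i_{2k})$ and
$$
f=v_{i_1i_2}\cdots v_{i_{2k-3}i_{2k-2}},\qquad
g=\partial_{i_{2k+1}i_{2k+2}}\cdots\partial_{i_{2n-1}i_{2n}}\bar v_{\bm{j}}.
$$
The two terms of $L_{ab}v_{ij}$ arise from $v_{ij}v_{ab}$ by exchanging $a$
with $i$ and with $j$, respectively. So $L_{ab}f$ is the sum, over
$p=1,\dots,2k-2$, of the monomials obtained from $f\,v_{ab}$ by exchanging
$i_{2k-1}$ with $i_p$. These exchanges do not affect $g$. The lemma therefore
says that
\begin{equation}\label{eq:step}
(N+1+J_{2k-1})\,F_k=F_{k-1}.
\end{equation}
Taking $k=n,n-1,\dots,1$ in turn gives $G(N+1)\,m=F_0$.

It remains to compute
$F_0(\bm{i})=\partial_{i_1i_2}\cdots\partial_{i_{2n-1}i_{2n}}\bar v_{\bm{j}}$.
By the Leibniz rule, it counts the ways to match the $n$ pairs of $\bm{i}$
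with the $n$ pairs of $\bm{j}$, each in one of two orientations, so that
matched indices agree. This number is
$|\{\zeta\in H_n \mid \bm{i}^\zeta=\bm{j}\}|=(h\,\delta_{\bm{j}})(\bm{i})$.
\end{proof}

\subsection{Expression in terms of orthogonal Weingarten functions}

Since $V$ is symmetric and its entries commute, $m$ is fixed by $H_n$. Apply
\eqref{eq:Wg2} to $\delta_{\bm{j}}$, and then use Proposition \ref{prop:key}
and Lemma \ref{lem:JM}. As rational functions of $z$,
$$
\cM(\,\cdot\,,\bm{j};z)
=\sum_{\lambda\vdash n}\frac{P_{2\lambda}\,h\,\delta_{\bm{j}}}{C'_\lambda(z)}
=\sum_{\lambda\vdash n}\frac{P_{2\lambda}\,G(N+1)\,m}{C'_\lambda(z)}
=\sum_{\lambda\vdash n}\frac{C'_\lambda(N+1)}{C'_\lambda(z)}\,P_{2\lambda}\,m.
$$
A function on $[N]^{2n}$ that is alternating in more than $N$ of its
arguments is zero. So if $\ell(\lambda)>N$, then $P_{2\lambda}m=0$ by (B). If
$\ell(\lambda)\le N$, then every factor $N+2j-i$ of $C'_\lambda(N+1)$ is
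positive. Hence the last sum has no pole at $z=N+1$. Its value there is
$\sum_\lambda P_{2\lambda}m$, which equals $m$ by Lemma \ref{lem:JM}. This
proves Theorem \ref{thm:main}. \qed

\section{Moments of a single matrix element}\label{sec:single}

The following formulas are Theorems 2 and 3 of \cite{M12}. There, the second
is obtained by evaluating a sum over partitions with two rows. Both follow
from \eqref{eq:step} alone.

\begin{thm}[Matsumoto \cite{M12}]
Let $n\ge1$, and let $v_{ii}$ be a diagonal entry and $v_{ij}$ an
off-diagonal entry of an $N\times N$ COE matrix. Then
$$
\bE[|v_{ii}|^{2n}]=\frac{2^nn!}{\prod_{k=1}^{n}(N+2k-1)},\qquad
\bE[|v_{ij}|^{2n}]=\frac{n!}{(N+2n-1)\prod_{k=0}^{n-2}(N+k)}.
$$
\end{thm}

\begin{proof}
Call the two moments $a_n$ and $b_n$, with $a_0=b_0=1$. We use
\eqref{eq:step} with $k=n$. For $\bm{i}=\bm{j}=(i,\dots,i)$ it reads
$(N+2n-1)a_n=2n\,a_{n-1}$, which gives the first formula.

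Now let $\bm{j}=(i,j,\dots,i,j)$. For $n=1$ and $\bm{i}=\bm{j}$ we get
$(N+1)b_1=1$. For $n\ge2$, put
$c_n=\bE[v_{ij}^{n-2}v_{ii}v_{jj}\,\bar v_{ij}^{\,n}]$. The choices
$\bm{i}=\bm{j}$ and $\bm{i}=(i,j,\dots,i,j,i,i,j,j)$ give
$$
(N+n)\,b_n+(n-1)\,c_n=n\,b_{n-1},\qquad (N+2n-3)\,c_n+2\,b_n=0.
$$
Since $(N+n)(N+2n-3)-2(n-1)=(N+n-2)(N+2n-1)$, eliminating $c_n$ yields
$$
(N+2n-1)\,b_n=\frac{n}{N+n-2}\cdot(N+2n-3)\,b_{n-1}.
$$
The second formula follows by induction.
\end{proof}

\end{document}
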